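\documentclass[a4paper, onecolumn, 11pt, unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\id}{\mathds{1}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\Ko}{\mathsf{K}}
\newcommand{\state}{\mathcal{S}}
\newcommand{\Qd}{\mathcal{Q}_d}
\newcommand{\Call}[1]{\mathcal{C}(#1)}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\below}[1]{{\downarrow}#1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Maximal Families of Quantum Communication}
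\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Communication matrices, the probability tables of prepare-and-measure scenarios, are preordered by classical pre- and post-processing. Heinosaari and Kerppo showed that the identity is the only maximal element among the matrices of a qudit, so that no matrix with a quantum advantage lies below a maximal one. We determine what does lie above these matrices. A family of matrices is compatible if any finitely many of them can be obtained from one pair of devices. We prove that the maximal compatible families of a qudit are exactly those generated by rank-1 measurements, discrete or continuous. Two such measurements generate the same family if and only if they have the same Gram determinants, and otherwise neither simulates the other. Only one family has a greatest element, which recovers the earlier theorem. For a measurement with finitely many outcomes, one explicit matrix certifies the whole family. The classification holds in all Euclidean Jordan algebras and beyond, and so answers an open question of Heinosaari and Kerppo: classical and quantum theory are not the only theories whose sole maximal element is the identity. Finally, we show that every non-classical state space has a continuum of maximal families and that every state space is determined by its communication matrices.
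\end{abstract}

\section{Introduction}

A basic task of quantum information theory is to say what can be communicated with a single system of given dimension. In the simplest scenario Alice prepares one of finitely many states and Bob performs a fixed measurement. If they share randomness, a qudit produces the same statistics as a classical $d$-level system \cite{FW}. If they do not, the qudit produces more \cite{HK19,HKL}. The statistics form a row-stochastic communication matrix, and a matrix $A$ is no harder to implement than $B$ if $A=LBR$ for row-stochastic $L$ and $R$. This preorder is known as I/O-degradation \cite{CKZ} or ultraweak matrix majorization \cite{HK19,HKL}.

Heinosaari and Kerppo \cite{HK24} proved that the identity matrix $\id_d$ is, up to equivalence, the only maximal element among qudit matrices. The matrices below $\id_d$ are exactly the classical ones. Every matrix that displays a quantum advantage therefore starts an infinite ascending chain, and the maximal elements carry no information about where such chains lead. The same authors left two questions open: which matrices are compatible, and whether any theory other than the classical and quantum ones has the identity as its only maximal element.

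In this article we replace maximal elements by maximal compatible families, of which they are a special case, and we classify these families completely for a qudit (Theorem~\ref{thm:main}). They correspond to rank-1 measurements, and the Gram determinants of the effects form a complete invariant. Thus every rank-1 measurement is maximal as a communication device. The orthonormal bases of \cite{HK24} are special only in that finitely many input states exhaust their power. For each finite rank-1 measurement we also give a single matrix whose compatible matrices are exactly the members of its family (Theorem~\ref{thm:certificate}). The proofs apply to a class of theories that includes all Euclidean Jordan algebras, which answers the second question. For arbitrary theories we give a criterion for maximal elements (Proposition~\ref{prop:criterion}) and derive its consequences, together with a count of the maximal families (Theorem~\ref{thm:general}).

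Three lines of earlier work are close to ours. First, Buscemi et al.\ \cite{Clean} showed that rank-1 measurements are maximal under post-processing, and separately under pre-processing by quantum channels. They also introduced the order given by inclusion of probability ranges, and showed that it is strictly weaker than pre-processing even by positive maps. Our key step, Proposition~\ref{prop:rigidity}, implies that rank-1 measurements are maximal in this weaker order. Second, Puliyil, Lepp\"aj\"arvi and Ziman \cite{PLZ} used the eigenstates of a rank-1 measurement to self-test a class of set-ups up to an orthogonal transformation. Those states reveal pairwise overlaps, which do not determine the maximal family (Example~\ref{ex:sic}). Self-tests up to unitary and antiunitary transformations are known when Bob has several measurement settings \cite{MO,NPVA}, whereas here he has one. Third, the introduction of \cite{HKL} asserts that every non-classical theory has matrices without a common upper bound. We are not aware of a proof for arbitrary state spaces, and Theorem~\ref{thm:general} proves a stronger statement.

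The article proceeds as follows. Sections~\ref{sec:tasks} and \ref{sec:uw} introduce communication matrices and compatible families. Section~\ref{sec:actions} determines when a processing can be undone. Section~\ref{sec:quantum} contains the classification, Section~\ref{sec:general} treats general theories, and Section~\ref{sec:discussion} discusses the results.

\section{Communication tasks}\label{sec:tasks}

We work with general probabilistic theories \cite{Pla}. A \emph{state space} $\state$ is a finite-dimensional compact convex set with more than one point. We write $V$ for the space of affine functions on $\state$, $V_+$ for the cone of nonnegative ones, $u$ for the constant function $1$, and
\[
\Lambda(f)=\max_{s\in\state}f(s).
\]
A nonzero element on an extreme ray of $V_+$ is \emph{indecomposable}. Let $E$ consist of the indecomposable elements and $0$. Every element of $V_+$ is a finite sum of elements of $E$. For the qudit state space $\Qd$, the space $V$ consists of the Hermitian operators, $\Lambda$ is the largest eigenvalue, and the indecomposable elements are the positive rank-1 operators.

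A \emph{measurement} is a tuple $\Mo=(\Mo_1,\dots,\Mo_n)$ of effects in $V_+$ with sum $u$, and all such tuples are allowed. In quantum theory it is a POM (or POVM). We regard $\Mo$ as an affine map from states to probability row vectors. Its \emph{range} $\Mo(\state)$ has the support function $c\mapsto\Lambda(\sum_jc_j\Mo_j)$. For a row-stochastic $R$, the \emph{post-processing} $\Mo R$ has the effects $\sum_jR_{jk}\Mo_j$.

For a row-stochastic matrix $A$, let $\conv A$ be the convex hull of its rows. We say that $\Mo$ \emph{implements} $A$ if $A_{ij}=\Mo_j(s_i)$ for some states $s_i$, that is, if $\conv A\subseteq\Mo(\state)$. The implementable matrices of all finite sizes form the set $\Call{\state}$.

We also need measurements with infinitely many outcomes. Fix a linear functional $\tau$ that is strictly positive on $V_+\setminus\{0\}$, and let $X=\{f\in V_+ : \tau(f)=1\}$. This is a compact convex set with extreme points $E\cap X$.

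\begin{definition}
A \emph{generalized measurement} is a finite positive Borel measure $\mu$ on $X$ with $\int x\,d\mu(x)=u$. Its \emph{post-processings} are the measurements $\No_j=\int x\,d\mu_j(x)$, where $\mu=\mu_1+\dots+\mu_n$ with positive measures $\mu_j$. Equivalently, $\No_j=\int r_j(x)x\,d\mu(x)$ for Borel functions $r_j\geq0$ with sum $1$. The set of matrices implemented by post-processings of $\mu$ is denoted by $\Call{\mu}$.
\end{definition}

A different $\tau$ only rescales the points of $X$ and their weights. A measurement $\Mo$ corresponds to the measure with masses $\tau(\Mo_j)$ at the points $\Mo_j/\tau(\Mo_j)$, zero effects being omitted. The two notions of post-processing then agree, and we write $\Call{\Mo}$ for the resulting set of matrices.

Our quantum arguments use only two properties of the determinant, which we isolate here.

\begin{definition}\label{def:det}
A state space is \emph{determinantal of degree $d$} if there is a homogeneous polynomial $p$ of degree $d$ on $V$, with $p(u)=1$, such that
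\begin{enumerate}[(D1)]
\item for every $f\in V$, all roots of $t\mapsto p(tu-f)$ are real and the largest is $\Lambda(f)$;
\item for every $f\in V$ and $a\in E$, the polynomial $t\mapsto p(f+ta)$ has degree at most one.
\end{enumerate}
\end{definition}

In the terminology of \cite{IL}, the cone $V_+$ is then a rank-one generated hyperbolicity cone.

\begin{example}\label{ex:det}
The qudit is determinantal of degree $d$ with $p=\det$. So is the classical $d$-level system, with $p$ the product of the values on the pure states.

More generally, let $V$ be a Euclidean Jordan algebra of rank $d\geq 2$ and let $p$ be its determinant. We use standard facts from \cite{FK}. The spectral theorem gives (D1). For $f$ in the interior of $V_+$ we have $p(f+ta)=p(f)\,p(u+tP(f^{-1/2})a)$, where the quadratic representation $P(f^{-1/2})$ is an automorphism of $V_+$. Elements of $E$ are multiples of primitive idempotents, so (D2) holds for these $f$, and hence for all $f$ because $p$ is a polynomial. This covers real and quaternionic quantum theory, balls of any dimension, the exceptional algebra, and their direct sums.

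For an example of a different kind, let $V$ be the space of Hermitian $d\times d$ Toeplitz matrices and let $\state$ be the set of its positive unital functionals. Every positive Toeplitz matrix is a sum of positive Toeplitz matrices of rank one (see \cite{Hil}), so $p=\det$ again satisfies (D1) and (D2).
\end{example}

\section{Ultraweak matrix majorization and compatibility}\label{sec:uw}

We write $A\preceq B$ if $A=LBR$ for some row-stochastic $L$ and $R$. Equivalently, $\conv A\subseteq(\conv B)R$ for some row-stochastic $R$. We write $A\simeq B$ if $A\preceq B\preceq A$, and we put $\below{B}=\{A : A\preceq B\}$. A matrix $A\in\Call{\state}$ is \emph{maximal} if $A\preceq B\in\Call{\state}$ implies $A\simeq B$. Two matrices are called compatible in \cite{HK24} if they have a common upper bound in $\Call{\state}$. We extend this notion to families.

\begin{definition}
A family $\mathcal{F}\subseteq\Call{\state}$ is \emph{compatible} if each of its finite subsets has an upper bound in $\Call{\state}$. It is a \emph{maximal family} if it is compatible and is not properly contained in another compatible family.
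\end{definition}

If $A$ is maximal and $B$ is compatible with $A$, then $B\preceq A$, so $\below{A}$ is a maximal family. Conversely, suppose that a maximal family has a greatest element $A$. Then $A\preceq B\in\Call{\state}$ forces the family to equal $\below{B}$, so $A$ is maximal. Hence \emph{the equivalence classes of maximal elements correspond to the maximal families that have a greatest element}.

The next two results use compactness arguments of the kind familiar from the comparison of statistical experiments \cite{Bla}.

\begin{proposition}\label{prop:compact}
For every generalized measurement $\mu$, each finite subset of $\Call{\mu}$ has an upper bound in $\Call{\mu}$. Conversely, every compatible family is contained in $\Call{\mu}$ for some $\mu$ supported in the closure of $E\cap X$.
\end{proposition}

\begin{proof}
Let two matrices be obtained from $\mu$ with the functions $(r_j)$ and $(r'_k)$. The post-processing given by the products $r_jr'_k$, applied to the states of both implementations, yields a common upper bound. Induction proves the first claim.

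Let $K$ be the set of generalized measurements supported in the closure of $E\cap X$. They all have mass $\tau(u)$, so $K$ is weakly compact. For $A\in\Call{\state}$ let $K_A=\{\mu\in K : A\in\Call{\mu}\}$. This set is nonempty, because the effects implementing $A$ can be split into indecomposable ones. It is closed, because in the relations $\mu=\sum_j\mu_j$ and $A_{ij}=\int x(s_i)\,d\mu_j(x)$ we can pass to convergent subsequences of the finitely many $\mu_j$ and $s_i$. Finally, $A\preceq B$ implies $K_B\subseteq K_A$. For a compatible family $\mathcal{F}$, the sets $K_A$ with $A\in\mathcal{F}$ therefore have the finite intersection property, and so they have a common point.
\end{proof}

It follows that $\Call{\mu}$ is a maximal family exactly when $\Call{\mu}\subseteq\Call{\nu}$ implies $\Call{\mu}=\Call{\nu}$ for all $\nu$. In such an inclusion each matrix may use its own post-processing of $\nu$. The following lemma replaces all of these by a single one. Primes refer to a second state space $\state'$, which may equal $\state$.

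\begin{lemma}\label{lem:comparison}
Let $\mu$ and $\nu$ be generalized measurements on $\state$ and $\state'$ with $\Call{\mu}\subseteq\Call{\nu}$. Then there are a finite measure $\sigma$ on $X$ and bounded Borel maps $a:X\to V_+$ and $b:X\to V'_+$ with the following properties.
\begin{enumerate}[(a)]
\item $a(x)=w(x)x$, where $\mu=w\sigma$, and $\int b\,d\sigma=u'$.
\item $\Lambda(\int ga\,d\sigma)\leq\Lambda'(\int gb\,d\sigma)$ for every bounded Borel function $g:X\to\mathbb{R}$.
\item If $b(x)\in E'$ for $\sigma$-almost all $x$, then $\nu$ is the image of the measure $\tau'(b)\sigma$ under the map $x\mapsto b(x)/\tau'(b(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s_i)$ be a dense sequence in $\state$. For $l\in\mathbb{N}$, partition $X$ into finitely many nonempty Borel sets $B_j$ of diameter at most $1/l$. Choose $x_j\in B_j$ and put $\Mo_j=\int_{B_j}x\,d\mu$. The matrix $(\Mo_j(s_i))_{i\leq l,\,j}$ lies in $\Call{\mu}$ and hence in $\Call{\nu}$. So there are a decomposition $\nu=\sum_j\nu_j$ and states $s'_i$ with $\Mo_j(s_i)=\int y(s'_i)\,d\nu_j(y)$. The measure $\pi_l=\sum_j\delta_{x_j}\otimes\nu_j$ on $X\times X'$ has second marginal $\nu$. For continuous $g$ and $i\leq l$ it satisfies
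\[
\sum_jg(x_j)\Mo_j(s_i)\leq\Lambda'\Big(\int g(x)\,y\,d\pi_l(x,y)\Big).
\]
Let $\pi$ be a weak limit of a subsequence of $(\pi_l)$. Passing to the limit and then taking the supremum over $i$ gives
\begin{equation}\label{eq:coupling}
\Lambda\Big(\int g(x)\,x\,d\mu(x)\Big)\leq\Lambda'\Big(\int g(x)\,y\,d\pi(x,y)\Big).
\end{equation}
Let $\rho$ be the first marginal of $\pi$ and put $\sigma=\mu+\rho$. Continuous functions are dense in $L^1(\sigma)$, so \eqref{eq:coupling} holds for all bounded Borel $g$. Let $\pi_x$ be the conditional distribution of $y$ given $x$, and define
\[
w=\frac{d\mu}{d\sigma},\qquad a(x)=w(x)x,\qquad b(x)=\frac{d\rho}{d\sigma}(x)\int y\,d\pi_x(y).
\]
Then (a) and (b) hold, and $\rho=\tau'(b)\sigma$. Under the hypothesis of (c), the barycenter of $\pi_x$ is an extreme point of $X'$ for $\rho$-almost all $x$. Hence $\pi_x$ is the point mass at $b(x)/\tau'(b(x))$, which proves (c).
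\end{proof}

\section{Reversible pre- and post-processing actions}\label{sec:actions}

A pair of devices can be strengthened by adding a state or by splitting an effect. Section 4 of \cite{HK24} asks when the addition of a state can be simulated by processing, and gives a partial answer for qudit matrices. The next lemma gives the full answer in every theory.

\begin{lemma}\label{lem:reverse}
If $A\simeq B$ and $A=LBR$ with $L,R$ row-stochastic, then $\conv A=(\conv B)R$, and $BRR'=B$ for some row-stochastic $R'$. In particular, adding a row to $A$ gives an equivalent matrix if and only if that row lies in $\conv A$.
\end{lemma}

\begin{proof}
Suppose first that a polytope $P$ and a square row-stochastic matrix $Q$ satisfy $P\subseteq PQ$. By counting dimensions, $Q$ maps the affine hull of $P$ bijectively onto itself. It does not increase $\ell_1$-distances, so it does not increase volume in this affine hull. Hence $PQ=P$. Then $Q$ permutes the vertices of $P$, and some positive power of $Q$ fixes $P$ pointwise.

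Now write $B=L_1AR_1$. We have $\conv A\subseteq(\conv B)R\subseteq(\conv A)R_1R$, and by the above both inclusions are equalities. Similarly $\conv B\subseteq(\conv B)RR_1$, so $B(RR_1)^k=B$ for some $k\geq1$. We take $R'=R_1(RR_1)^{k-1}$. The last claim is the case where $R$ is the identity.
\end{proof}

We also recall a known fact \cite{Clean,FHL}.

\begin{lemma}\label{lem:clean}
If all effects of $\Mo=\No R$ are indecomposable, then $\No=\Mo R'$ for some row-stochastic $R'$.
\end{lemma}

\begin{proof}
Each term of $\Mo_j=\sum_kR_{kj}\No_k$ is a multiple of $\Mo_j$, say $R_{kj}\No_k=R'_{jk}\Mo_j$. Summing over $k$ shows that $R'$ is row-stochastic, and summing over $j$ gives $\No=\Mo R'$.
\end{proof}

Deleting zero columns does not change the equivalence class of a matrix, so the following criterion covers all cases.

\begin{proposition}\label{prop:criterion}
Let $\state$ be any state space. A matrix $A\in\Call{\state}$ without zero columns is maximal if and only if every measurement $\Mo$ that implements $A$ has indecomposable effects and satisfies $\Mo(\state)=\conv A$.
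\end{proposition}

\begin{proof}
Let $A$ be maximal and let $\Mo$ implement it. Adding any row $\Mo(s)$ gives an equivalent matrix, so $\Mo(\state)=\conv A$ by Lemma~\ref{lem:reverse}. Suppose that $\Mo_1=f+g$ with linearly independent $f,g\in V_+$. Let $B$ be the matrix of the measurement $(f,g,\Mo_2,\dots,\Mo_n)$ on a finite set of states that contains the states used for $A$ and spans $\state$ affinely. Then $A=LBR$, where $R$ merges the first two columns. Maximality and Lemma~\ref{lem:reverse} give $BRR'=B$. Let $\Phi$ denote the sum of the Euclidean norms of the columns of a matrix. The triangle inequality gives $\Phi(BRR')\leq\Phi(BR)<\Phi(B)$, where the second inequality is strict because the merged columns are linearly independent. This is a contradiction.

Conversely, assume the condition, and let $A=LBR$ with $B$ implemented by $\No$. Then $\Mo=\No R$ implements $A$, so $\No=\Mo R'$ by Lemma~\ref{lem:clean}. Thus $\conv B\subseteq\Mo(\state)R'=(\conv A)R'$, which means $B\preceq A$.
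\end{proof}

\section{Maximal families of quantum communication matrices}\label{sec:quantum}

Throughout this section $\state$ is determinantal of degree $d$. The reader may take $\state=\Qd$. We call the roots of $p(tu-f)$ the \emph{eigenvalues} of $f$. By (D1) and homogeneity, the smallest of them is $\min_\state f$. In particular $d\geq2$. Write
\[
p(tu-f)=\sum_{k=0}^d(-1)^ke_k(f)\,t^{d-k},
\]
and let $D_k$ be the symmetric $k$-linear form with $D_k(f,\dots,f)=k!\,e_k(f)$. We take $\tau=e_1$, the sum of the eigenvalues, so that $\tau(u)=d$. We also put
\[
\langle f,g\rangle=\tau(f)\tau(g)-D_2(f,g).
\]
Then $\|f\|^2=\langle f,f\rangle$ is the sum of the squared eigenvalues of $f$, so this form is an inner product. Since adding $tu$ shifts all eigenvalues by $t$, we have $\langle u,f\rangle=\tau(f)$.

For a qudit, $\tau$ is the trace and $\langle f,g\rangle={\rm tr}[fg]$. On rank-1 operators $D_k$ is the Gram determinant,
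\begin{equation}\label{eq:gram}
D_k\big(\kb{v_1}{v_1},\dots,\kb{v_k}{v_k}\big)=\det\big(\langle v_i|v_j\rangle\big)_{i,j=1}^k .
\end{equation}
The following facts are familiar in the quantum case. Part (c) plays the role of Lemma 3 in \cite{HK24}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item $D_k$ vanishes if two of its arguments equal the same element of $E$. For $a_1,\dots,a_l\in E$,
\[
e_k(a_1+\dots+a_l)=\sum_{i_1<\dots<i_k}D_k(a_{i_1},\dots,a_{i_k}).
\]
\item For $f\in V_+$ we have $\Lambda(f)\leq\tau(f)$, with equality if and only if $f\in E$. In particular, $E$ is closed.
\item For $x,y\in E\cap X$ we have $\|x\|=1$, $\langle x,y\rangle\geq0$ and, for $s,t\geq0$,
\[
2\Lambda(sx+ty)=s+t+\sqrt{(s-t)^2+4st\langle x,y\rangle}.
\]
\item $\id_d\in\Call{\state}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (D2), $e_k(f+ta)$ has degree at most one in $t$. Hence $D_k(a,a,f,\dots,f)=0$ for all $f$, and we polarize in $f$. The formula follows by multilinearity.

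(b) The eigenvalues of $f$ are nonnegative, so $\Lambda(f)\leq\|f\|\leq\tau(f)$. If $f\in E$, then $e_k(f)=0$ for $k\geq2$ by (a). So $f$ has at most one nonzero eigenvalue, and equality holds. Conversely, suppose that equality holds and that $f=g+h$ with $g,h\in V_+$. Then $\|g\|+\|h\|\leq\tau(f)=\|g+h\|$, so $g$ and $h$ are proportional.

(c) We have $\|x\|=1$ by the proof of (b). By (a), the eigenvalues of $sx+ty$ are $d-2$ zeros and the roots of $\lambda^2-(s+t)\lambda+st(1-\langle x,y\rangle)$. This gives the formula. The roots are real for $s=t=1$, so $\langle x,y\rangle\geq0$.

(d) Suppose that $F\leq u$ is a sum of $k$ elements of $E\cap X$, where $0\leq k<d$. Since $\tau(u-F)>0$, there is $x\in E\cap X$ with $F+\varepsilon x\leq u$ for all small $\varepsilon>0$. The eigenvalues of $F+\varepsilon x$ lie in $[0,1]$ and have sum $k+\varepsilon$. By (c), the sum of their squares is at least $k+\varepsilon^2$. By strict convexity of the sum of squares, the only such list is $(1,\dots,1,\varepsilon,0,\dots,0)$. Thus
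\[
p(tu-F-\varepsilon x)=(t-1)^k(t-\varepsilon)t^{d-k-1}
\]
for small $\varepsilon>0$, and hence for all $\varepsilon$. Taking $\varepsilon=1$ gives $F+x\leq u$. After $d$ steps we reach $u=x_1+\dots+x_d$. Each $x_j$ takes the value $1$ on some state by (b), so this measurement implements $\id_d$.
\end{proof}

We call a measurement \emph{rank-1} if its effects are indecomposable, and a generalized measurement rank-1 if it is supported in $E\cap X$. For a qudit, the latter are the POMs $B\mapsto\int_B\kb{\psi}{\psi}\,d\mu(\psi)$ on the set of pure states.

We now come to the key step. Suppose that a second measurement can match the largest probability that a rank-1 measurement gives to each set of at most $d$ outcomes. We show that each of these inequalities bounds one Gram determinant from one side. Normalization fixes the sum of the determinants, and so all the bounds are tight.

\begin{proposition}\label{prop:rigidity}
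Let $\sigma$ be a finite Borel measure on a compact metric space, and let $a,b$ be bounded Borel maps from this space to $V_+$ with $\int a\,d\sigma=\int b\,d\sigma=u$. Assume that $a(x)\in E$ almost everywhere. Assume also that for each $k\leq d$ and almost every $k$-tuple of distinct points,
\begin{equation}\label{eq:dominate}
\Lambda\big(a(x_1)+\dots+a(x_k)\big)\leq\Lambda\big(b(x_1)+\dots+b(x_k)\big).
\end{equation}
Then $b(x)\in E$ almost everywhere, and for each $k\leq d$ and almost every $k$-tuple,
\begin{equation}\label{eq:equalD}
D_k\big(a(x_1),\dots,a(x_k)\big)=D_k\big(b(x_1),\dots,b(x_k)\big).
\end{equation}
Moreover, \eqref{eq:equalD} implies that $\int ga\,d\sigma$ and $\int gb\,d\sigma$ have the same eigenvalues for every bounded real Borel function $g$.
\end{proposition}

\begin{proof}
For $k=1$ we have $\tau(a)=\Lambda(a)\leq\Lambda(b)\leq\tau(b)$ almost everywhere. Both ends have integral $d$, so equality holds almost everywhere. This is \eqref{eq:equalD} for $k=1$, and $b(x)\in E$ by Lemma~\ref{lem:basic}(b).

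Let $2\leq k\leq d$, and assume \eqref{eq:equalD} for all smaller values. Let $\Delta(x_1,\dots,x_k)$ be the left side of \eqref{eq:equalD} minus the right side, and put $F=\sum_ia(x_i)$ and $G=\sum_ib(x_i)$. By Lemma~\ref{lem:basic}(a), for almost every tuple we have $e_j(F)=e_j(G)$ when $j<k$, and $e_j(F)=e_j(G)=0$ when $j>k$. Hence
\begin{equation}\label{eq:difference}
p(tu-F)-p(tu-G)=(-1)^k\,\Delta\,t^{d-k}.
\end{equation}
Suppose that the points are distinct, and take $t=\Lambda(G)$. Then $p(tu-G)=0$. By \eqref{eq:dominate}, $t$ is at least the largest root of the monic polynomial $p(tu-F)$, so $p(tu-F)\geq0$. If $t>0$, then \eqref{eq:difference} gives $(-1)^k\Delta\geq0$. If $t=0$, then all $a(x_i)$ and $b(x_i)$ vanish, and $\Delta=0$. If two of the points coincide, then $\Delta=0$ by Lemma~\ref{lem:basic}(a).

Thus $(-1)^k\Delta\geq0$ almost everywhere. On the other hand, multilinearity gives
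\[
\int\Delta\,d\sigma^k=D_k(u,\dots,u)-D_k(u,\dots,u)=0.
\]
So $\Delta=0$ almost everywhere, which completes the induction. The last claim follows from
\[
k!\,e_k\Big(\int ga\,d\sigma\Big)=\int g(x_1)\cdots g(x_k)\,D_k\big(a(x_1),\dots,a(x_k)\big)\,d\sigma^k
\]
and the same identity for $b$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $\state$ be the qudit state space $\Qd$, or any determinantal state space of degree $d$.
\begin{enumerate}[(i)]
\item The maximal families of $\Call{\state}$ are exactly the sets $\Call{\mu}$, where $\mu$ is a rank-1 generalized measurement.
\item For a rank-1 $\mu$ and an arbitrary generalized measurement $\nu$ on $\state$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Call{\mu}\subseteq\Call{\nu}$;
\item $\Call{\mu}=\Call{\nu}$;
\item $\nu$ is rank-1, and there is a homeomorphism $T:\supp\mu\to\supp\nu$ that maps $\mu$ to $\nu$ and satisfies $D_k(Tx_1,\dots,Tx_k)=D_k(x_1,\dots,x_k)$ for all $k\leq d$ and all $x_1,\dots,x_k\in\supp\mu$.
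\end{enumerate}
\item Exactly one maximal family has a greatest element, namely $\below{\id_d}$. Thus $\id_d$ is the only maximal element up to equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii), where (b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Take $\sigma,w,a,b$ from Lemma~\ref{lem:comparison}. Since $\mu$ is rank-1, $a(x)\in E$ almost everywhere. To verify \eqref{eq:dominate}, let $Z\subseteq V\times V$ be the support of the image of $\sigma$ under $(a,b)$, so that $(a(x),b(x))\in Z$ almost everywhere. Take $z_1,\dots,z_k\in Z$ and $\varepsilon>0$. Let $B_i$ be the preimage of the $\varepsilon$-ball around $z_i$, and note that $\sigma(B_i)>0$. Let $g_i$ be the indicator function of $B_i$ divided by $\sigma(B_i)$. The pair $(\int g_ia\,d\sigma,\int g_ib\,d\sigma)$ lies within $\varepsilon$ of $z_i$. Applying Lemma~\ref{lem:comparison}(b) to $g=\sum_ig_i$ and letting $\varepsilon\to0$ gives \eqref{eq:dominate}.

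By Proposition~\ref{prop:rigidity}, $b(x)\in E$ and $\tau(b(x))=w(x)$ almost everywhere. By Lemma~\ref{lem:comparison}(c), the map $T_0=b/w$, which is defined $\mu$-almost everywhere, carries $\mu$ to $\nu$. In particular $\nu$ is rank-1. By \eqref{eq:equalD}, $T_0$ preserves each $D_k$ on $\mu^k$-almost all tuples. Let $\Gamma\subseteq X\times X$ be the support of the image of $\mu$ under $x\mapsto(x,T_0x)$. By continuity, $D_k(x_1,\dots,x_k)=D_k(y_1,\dots,y_k)$ whenever all $(x_i,y_i)$ lie in $\Gamma$. On $E\cap X$ we have $\|x-x'\|^2=2D_2(x,x')$. Hence $\Gamma$ is the graph of an isometry $T$ between its two projections. By compactness these projections are $\supp\mu$ and $\supp\nu$. Since $T=T_0$ almost everywhere, (c) follows.

(c)$\Rightarrow$(b). Let $\No$ be the post-processing of $\mu$ given by functions $r_j$, and let $\No'$ be the post-processing of $\nu$ given by $r_j\circ T^{-1}$. For real numbers $c_j$ and $g=\sum_jc_jr_j$ we have
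\[
\sum_jc_j\No_j=\int g(x)\,x\,d\mu,\qquad\sum_jc_j\No'_j=\int g(x)\,Tx\,d\mu .
\]
These have the same eigenvalues by the last part of Proposition~\ref{prop:rigidity}. So the ranges of $\No$ and $\No'$ have the same support function, and they coincide. Thus $\Call{\mu}\subseteq\Call{\nu}$, and the reverse inclusion follows by symmetry.

(i) Since $E\cap X$ is closed, Proposition~\ref{prop:compact} shows that every maximal family equals $\Call{\mu}$ for a rank-1 $\mu$. Conversely, every such $\Call{\mu}$ is maximal by Proposition~\ref{prop:compact} and (a)$\Rightarrow$(b).

(iii) The matrix $\id_d$ is implementable by Lemma~\ref{lem:basic}(d). If $\Mo$ implements it, then $d=\sum_j\Lambda(\Mo_j)\leq\sum_j\tau(\Mo_j)=d$. So $\Mo$ is rank-1, and its range is the whole probability simplex. By Proposition~\ref{prop:criterion}, $\id_d$ is maximal.

Now let $A$ be maximal. We may delete its zero columns and merge proportional ones. By Proposition~\ref{prop:criterion}, $A$ is implemented by effects $\Mo_j=w_jx_j$, $j=1,\dots,n$, with distinct $x_j\in E\cap X$, and $\Mo(\state)=\conv A$ is a polytope. For $i\neq j$ the function $\Lambda(sx_i+tx_j)$ is therefore linear on some open set of pairs $s,t>0$. By Lemma~\ref{lem:basic}(c), the form $s^2+(4\langle x_i,x_j\rangle-2)st+t^2$ is then the square of a linear form, so $\langle x_i,x_j\rangle\in\{0,1\}$. The value $1$ would give $x_i=x_j$. Hence the $x_j$ are orthonormal, and $w_j=\langle u,x_j\rangle=1$. It follows that $n=\tau(u)=d$ and $\Lambda(\Mo_j)=1$ for all $j$. So $\conv A$ is the whole simplex, and $A\simeq\id_d$.
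\end{proof}

For $\state=\Qd$, part (iii) is the theorem of \cite{HK24}. Parts (i) and (ii) place every other qudit matrix in a maximal family and say when two such families coincide.

The invariant in (ii) has a physical meaning. Apply a rank-1 POM to each of $k$ qudits in the maximally mixed antisymmetric state. By \eqref{eq:gram}, the outcome probabilities are the numbers $D_k(\Mo_{j_1},\dots,\Mo_{j_k})$ divided by $k!\binom{d}{k}$. Two rank-1 POMs thus have the same communication power exactly when they have the same fermionic statistics, up to relabeling and merging of proportional effects.

A family $\Call{\Mo}$ usually has no greatest element, but it can still be identified by a single matrix. Let $\Mo$ be a rank-1 measurement with $n$ outcomes. For each set $J$ of outcomes with $1\leq|J|\leq d$, choose a state $s_J$ that maximizes $\sum_{j\in J}\Mo_j$. Let $W_\Mo$ be the matrix whose rows are the vectors $\Mo(s_J)$. It has $\sum_{k=1}^d\binom{n}{k}$ rows.

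\begin{theorem}\label{thm:certificate}
Every measurement $\No$ on $\state$ that implements $W_\Mo$ is rank-1, has the same range as $\Mo$, and satisfies $D_k(\No_{j_1},\dots,\No_{j_k})=D_k(\Mo_{j_1},\dots,\Mo_{j_k})$ for all $k\leq d$. A matrix is compatible with $W_\Mo$ if and only if it belongs to $\Call{\Mo}$.
\end{theorem}

\begin{proof}
The row indexed by $J$ shows that $\Lambda(\sum_{j\in J}\No_j)\geq\Lambda(\sum_{j\in J}\Mo_j)$. Proposition~\ref{prop:rigidity}, applied to the counting measure on $\{1,\dots,n\}$, gives the first statement.

All members of $\Call{\Mo}$ are compatible with $W_\Mo$ by Proposition~\ref{prop:compact}. Conversely, let $B\preceq C$ and $W_\Mo=LCR$, where $C$ is implemented by $\Ko$. Then $\No=\Ko R$ implements $W_\Mo$, so it is rank-1, and $\Ko=\No R'$ by Lemma~\ref{lem:clean}. Therefore $\conv C\subseteq\No(\state)R'=\Mo(\state)R'$. This shows that $C$, and with it $B$, lies in $\Call{\Mo}$.
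\end{proof}

In particular, $W_\Mo$ and $W_\No$ are compatible if and only if $\Call{\Mo}=\Call{\No}$, and Theorem~\ref{thm:main}(ii) decides this by a finite comparison of determinants. For a generic POM the certificate is as strong as it can be.

\begin{corollary}\label{cor:selftest}
Let $\Mo_j=\kb{v_j}{v_j}$ be a qudit POM with $n\geq d+2$ outcomes, such that any $d$ of the vectors $v_j$ are linearly independent. Then every qudit POM that implements $W_\Mo$ has the form $\No_j=U\Mo_jU^{-1}$ with $U$ unitary or antiunitary.
\end{corollary}

\begin{proof}
We use Loewy's theorem \cite{Loe}, which states the following. Let $G$ be an irreducible $n\times n$ matrix with $n\geq4$. Suppose that for each $J$ with $2\leq|J|\leq n-2$, one of the blocks $G_{J,J^c}$ and $G_{J^c,J}$ has rank at least two. Then every matrix with the same principal minors as $G$ equals $\Theta G\Theta^{-1}$ or $\Theta G^{T}\Theta^{-1}$ for an invertible diagonal matrix $\Theta$.

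Let $G$ be the Gram matrix of the vectors $v_j$. It is a projection, so $G_{J,J^c}G_{J,J^c}^*=G_{J,J}-G_{J,J}^2$. The block $G_{J,J}$ has the same nonzero eigenvalues as $\sum_{j\in J}\Mo_j$. Hence $\rank G_{J,J^c}$ is the number of eigenvalues of $\sum_{j\in J}\Mo_j$ in $(0,1)$, which equals
\[
\min(|J|,d)+\min(n-|J|,d)-d .
\]
This number is at least one for every proper nonempty $J$, so $G$ is irreducible. It is at least two when $2\leq|J|\leq n-2$.

By Theorem~\ref{thm:certificate} and \eqref{eq:gram}, the Gram matrix $H$ of vectors representing $\No$ has the same principal minors as $G$, those of order above $d$ being zero. Loewy's theorem therefore applies. As $G$ and $H$ are Hermitian and $G$ is irreducible, all diagonal entries of $\Theta$ have the same modulus, so we may take $\Theta$ unitary. The two families of vectors then have equal or complex conjugate Gram matrices after a change of phases, and this gives $U$.
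\end{proof}

Without a hypothesis of this kind, matrices can have equal principal minors for further reasons, which are described in \cite{CGGR}. Theorems~\ref{thm:main} and \ref{thm:certificate} need no such hypothesis.

\begin{example}\label{ex:sic}
Let $\omega=e^{2\pi i/3}$ and $t\in[0,\pi/9]$. Consider the three vectors $(0,1,-e^{it}\omega^k)/\sqrt2$, $k=0,1,2$, together with their cyclic shifts. These form three blocks of three vectors. Their projections, multiplied by $1/3$, make up a POM $\Mo^t$ from the well-known family of qutrit SIC-POMs \cite{Zhu}. All squared overlaps between distinct vectors equal $1/4$. Measuring $\Mo^t$ on its nine eigenstates thus gives the same matrix for every $t$.

The Gram determinants of triples do depend on $t$. The three blocks give $0$. A triple with exactly two vectors from one block gives $3/8$. The remaining triples give $|1-e^{3it}\omega^k|^2/8$ with $k=0,1,2$. The fourth smallest determinant, counted with multiplicity, is therefore $\frac12\sin^2(3t/2)$, which is strictly increasing in $t$. By Theorems~\ref{thm:main} and \ref{thm:certificate}, the families $\Call{\Mo^t}$ are distinct and the matrices $W_{\Mo^t}$ are pairwise incompatible. So no member of this family of SIC-POMs can reproduce all the statistics of another, whatever states and post-processings are used.
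\end{example}

\section{Maximal communication matrices in general theories}\label{sec:general}

We now let $\state$ be arbitrary, and we take $\tau(f)$ to be the value of $f$ at the centroid of $\state$. With this choice, an affine isomorphism $\phi:\state\to\state'$ induces a bijection $x\mapsto x\circ\phi^{-1}$ from $X$ to $X'$.

Call a generalized measurement \emph{full} if it is purely atomic and its atoms form a dense subset of $E\cap X$. Full measurements exist. Indeed, let $(x_i)$ be dense in $E\cap X$. Then $u-\varepsilon\sum_i2^{-i}x_i$ lies in $V_+$ for small $\varepsilon>0$, and this remainder is a finite sum of indecomposable elements.

\begin{lemma}\label{lem:full}
Let $\mu$ be a full measurement on $\state$, and let $\nu$ be a generalized measurement on $\state'$, where $\dim\state'\leq\dim\state$. If $\Call{\mu}\subseteq\Call{\nu}$, then some affine isomorphism $\phi:\state\to\state'$ carries $\mu$ to $\nu$.
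\end{lemma}

\begin{proof}
Take $\sigma,a,b$ from Lemma~\ref{lem:comparison}. Define an affine map $\hat a:\aff\state\to L^1(\sigma)$ by $\hat a(s)(x)=a(x)(s)$, and define $\hat b:\aff\state'\to L^1(\sigma)$ in the same way. Lemma~\ref{lem:comparison}(b) compares the support functions of the compact convex sets $\hat a(\state)$ and $\hat b(\state')$. By the Hahn--Banach theorem, $\hat a(\state)\subseteq\hat b(\state')$.

The atoms of $\mu$ span $V$, so $\hat a$ is injective. Since $\dim\state'\leq\dim\state$, the map $\hat b$ is also injective and has the same image as $\hat a$. If $s\in\aff\state$ lies outside $\state$, then some element of $E\cap X$ is negative at $s$, and hence so is some atom of $\mu$. The nonnegative functions in the common image therefore all belong to $\hat a(\state)$. This gives $\hat b(\state')=\hat a(\state)$, so $\phi=\hat b^{-1}\circ\hat a$ is an affine isomorphism of $\state$ onto $\state'$. Evaluating on finitely many states that span $\state$ affinely, we find $b(x)=a(x)\circ\phi^{-1}$ almost everywhere. In particular $b(x)\in E'$, and Lemma~\ref{lem:comparison}(c) finishes the proof.
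\end{proof}

A state space is \emph{smooth} if each of its boundary points lies on only one supporting hyperplane in $\aff\state$. Equivalently, any two elements of $V_+$ with a common zero are proportional.

\begin{theorem}\label{thm:general}
Let $\state$ be any state space.
\begin{enumerate}[(i)]
\item If $\state$ is a simplex, it has one maximal family. Otherwise it has a continuum of maximal families, and $\Call{\state}$ contains an incompatible pair.
\item If $\state$ is a polytope but not a simplex, it has a continuum of inequivalent maximal elements.
\item $\id_2$ is maximal if and only if $\state$ is smooth, and it is then the only maximal element up to equivalence. If $\state$ is strictly convex but not smooth, there is no maximal element.
\item If $\Call{\state}=\Call{\state'}$, then $\state$ and $\state'$ are affinely isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a simplex with $d$ vertices we have $\Call{\state}=\below{\id_d}$ \cite{HKL}. Suppose that $\state$ is not a simplex, and let $\mu$ be full. The atoms of $\mu$ are linearly dependent, since otherwise they would be all the extreme points of $X$ and $V_+$ would be a simplicial cone. Choose a nontrivial finite relation $\sum_ic_ix_i=0$ among them. For small $|t|$, the measure $\mu_t=\mu+t\sum_ic_i\delta_{x_i}$ is again a full measurement.

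By Lemma~\ref{lem:full}, an inclusion $\Call{\mu_t}\subseteq\Call{\nu}$ forces $\nu$ to be the image of $\mu_t$ under a symmetry of $\state$, and then $\Call{\mu_t}=\Call{\nu}$. So each $\Call{\mu_t}$ is a maximal family, and this family determines the sum of the squared masses of the atoms of $\mu_t$. That sum is a nonconstant quadratic polynomial in $t$, so we obtain a continuum of different families.

The union of two different maximal families is not compatible, so it has a finite subset without an upper bound. By Proposition~\ref{prop:compact}, the part of this subset in each family has an upper bound in that family. These two upper bounds form an incompatible pair.

(ii) For a polytope, each $\mu_t$ has finitely many atoms and its range is a polytope. The matrix whose rows are the vertices of this range is a greatest element of $\Call{\mu_t}$, and so it is a maximal element.

(iii) The measurements implementing $\id_2$ are the pairs $(f,u-f)$ with $\min f=0$ and $\max f=1$. Such pairs always exist, and their range is the whole simplex. By Proposition~\ref{prop:criterion}, $\id_2$ is maximal exactly when every nonzero element of $V_+$ that has a zero is indecomposable. If $\state$ is smooth, this holds because both terms of any decomposition share that zero. If $\state$ is not smooth, it fails for the sum of two non-proportional elements with a common zero.

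Now let $A$ be maximal, without zero columns, and implemented by $\Mo$. By Proposition~\ref{prop:criterion}, $P=\Mo(\state)=\conv A$ is a polytope. Suppose that $\dim P\geq2$. Two facets of $P$ through a common vertex pull back to non-proportional elements of $V_+$ with a common zero, so $\state$ is not smooth. An edge of $P$ pulls back to a proper face of $\state$ with more than one point, so $\state$ is not strictly convex. Hence, if $\state$ is smooth or strictly convex, then $\dim P\leq1$. This gives $A\preceq\id_2$, and so $A\simeq\id_2$ by maximality. Both remaining claims follow.

(iv) We may assume that $\dim\state'\leq\dim\state$. Let $\mu$ be full on $\state$. By Proposition~\ref{prop:compact}, $\Call{\mu}$ is a compatible family of $\Call{\state'}$, and so it lies in $\Call{\nu}$ for some generalized measurement $\nu$ on $\state'$. Lemma~\ref{lem:full} gives the isomorphism.
\end{proof}

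\begin{example}
Theorems~\ref{thm:main} and \ref{thm:general} settle every planar state space. A triangle has $\id_3$ as its only maximal element, and every other polygon has a continuum of maximal elements. Suppose that $\state$ is not a polygon. A two-dimensional range is affinely isomorphic to $\state$ and is therefore not a polytope, so $\id_2$ is the only candidate. It is maximal when $\state$ is smooth, and otherwise there is no maximal element. The intersection of two overlapping discs, neither containing the other, is an example of the last case.
\end{example}

\section{Discussion}\label{sec:discussion}

We have described the top of the ultraweak order for a qudit completely. Every ascending chain of qudit matrices stays inside the family of one rank-1 measurement. None of these families is properly contained in another, and they are labeled by Gram determinants. The uniqueness of the maximal element found in \cite{HK24} reflects the fact that a rank-1 measurement has a polytope as its range only when it comes from an orthonormal basis. Once Alice may prepare any state, every rank-1 measurement is as unimprovable as a basis. For a finite measurement, Theorem~\ref{thm:certificate} shows that finitely many preparations are enough to certify this.

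Having the identity as the only maximal element is a weak restriction on a theory. For every $d\geq2$ the property is shared by all determinantal state spaces of degree $d$, and for $d=2$ it characterizes the smooth convex bodies. The full set of communication matrices is far more restrictive, since it determines the state space. Having a single maximal family characterizes classical theory, in parallel with the known result for the compatibility of measurements \cite{Pla16}.

Some questions remain. Our results are exact, and experimental use of Corollary~\ref{cor:selftest} would require explicit error bounds. For $d\geq3$, Proposition~\ref{prop:criterion} gives a criterion for $\id_d$ to be the only maximal element, but we do not have a geometric description as simple as smoothness. We have also not addressed the least upper bounds of classical communication matrices, which are asked about in \cite{HK24}.

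\begin{thebibliography}{99}
\bibitem{Pla16} M. Pl\'avala, All measurements in a probabilistic theory are compatible if and only if the state space is a simplex, Phys. Rev. A \textbf{94}, 042108 (2016).
\end{thebibliography}

\end{document}
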